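\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}

\title{Mass inequalities for the doubly charmed molecular pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the binding energies of the $S$-wave
$\Sigma_c^{(*)}D^{(*)}$ systems that contain no fitted low energy
constant and no cutoff. The light-quark forces are taken to be
additive, and their $G$-odd central part to arise from meson exchange.
No ansatz is made for their radial, spin or isospin dependence. If the
$P_c(4312)$ is a molecule, at least four $I=1/2$ states are bound at
least as deeply as it is. All seven are bound if, in addition, the
$X(3872)$ is a molecule, the isovector $D\bar D^*$ forces are
moderately attractive, and $\Xi_c\bar D^*$ is bound by $2$ MeV or more.
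Like earlier hadron-level results, these two statements neglect the
interchange of the charm quarks. We show that this interchange doubles
the number of leading order contact terms, and that one
$\Sigma_c^*D^*$ state survives whatever its size. The fourteen
charmed-bottom partners are bound with no condition on it. We also give
a sufficient condition for a state with $I(J^P)=3/2(5/2^-)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Baryons with five valence quarks have been discussed since the quark
model was introduced~\cite{GellMann}. The LHCb Collaboration found
hidden-charm candidates in 2015~\cite{LHCb15}, and in 2019 resolved the
narrow $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ just below the
$\Sigma_c\bar D^{(*)}$ thresholds~\cite{LHCb19}. Evidence for the
$P_{cs}(4459)$~\cite{LHCb21,Belle} and the observation of the
$P_{cs}(4338)$~\cite{LHCb23} followed near the $\Xi_c\bar D^{(*)}$
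thresholds. Together with the $T_{cc}^+$~\cite{Tcc}, these states raise
the question of whether a charmed baryon also binds a charmed meson.

Chen, Wang and Zhu~\cite{CWZ} studied the $\Sigma_c^{(*)}D^{(*)}$
systems in chiral effective field theory. They transferred the low
energy constants (LECs) from $N\bar N$ scattering through a
two-parameter quark-level potential. For three sets of LECs and a
cutoff of $0.4$ GeV, all seven $S$-wave channels with $I=1/2$ were
bound, and none with $I=3/2$. Such $P_{cc}$ states also appear in meson
exchange models~\cite{Dong,RChen,Shen,FYChen} and in quark
models~\cite{Yang,QDCSM}.

The existence of the multiplet is nevertheless unsettled. The binding
energy of $\Sigma_cD$ in Ref.~\cite{FYChen} falls from $13.7$ to $0.4$
MeV when the cutoff is lowered from $1.30$ to $1.14$ GeV. That of the
spin-$5/2$ state in Ref.~\cite{Shen} ranges from $23$ to $110$ MeV.
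Moreover, Wang, Chen, Meng and Zhu~\cite{WCMZ} fixed another
two-parameter quark-antiquark potential from the $X(3872)$ and
$Z_c(3900)$, and found that only two of the seven channels bind.

Here we replace the determination of the LECs by inequalities. We write
each $P_{cc}$ Hamiltonian in terms of the Hamiltonians of observed
hidden-charm states and operators of known sign, and then apply the
variational principle. This gives the existence of all seven states,
with explicit mass bounds, for a whole class of potentials at once. We
also include a leading order force that is missing from
Refs.~\cite{CWZ,RChen,Shen,FYChen,WCMZ}.

Several ingredients are borrowed. Light-quark additivity is the working
assumption of Refs.~\cite{CWZ,WCMZ}. The expectation that $\Sigma_cD$
is more attractive than $\Sigma_c\bar D$ is known from specific
exchange models~\cite{Dong,RChen}, and parallels the coherence of meson
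exchanges in $N\bar N$~\cite{Buck}. Splitting a Hamiltonian into known
pieces is the method of the Hall--Post and hadron mass
inequalities~\cite{HallPost,Nussinov}. Our results hold within the
potential description specified below. They are not theorems of QCD.

Section~\ref{sec2} sets up the potentials, Sec.~\ref{sec3} derives and
discusses the bounds, and Sec.~\ref{sec4} summarizes them. The spin
recoupling and the bottom partners are treated in
Appendices~\ref{app1} and~\ref{app2}.

\section{Symmetries and effective potentials}\label{sec2}

As in Refs.~\cite{CWZ,WCMZ}, each channel obeys an $S$-wave
Schr\"odinger equation with isospin-averaged masses~\cite{PDG}. The
potentials respect heavy quark spin symmetry. They are Hermitian,
energy-independent, regular and short-ranged, and may be nonlocal. A
normalized trial state of energy $-B<0$ therefore implies a bound state
with binding energy at least $B$. An inequality between operators means
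that it holds for every expectation value.

We write the kinetic energy as $\nu K$, where $K=\bm p^2/2$ and $\nu$
is the inverse reduced mass. Besides the values in Table~\ref{tab1}, we
need
\begin{equation}
\nu_X=1.0334~\text{GeV}^{-1},\qquad \nu_s=0.9029~\text{GeV}^{-1}
\end{equation}
for $D\bar D^*$ and $\Xi_c\bar D^*$, respectively.

\subsection{Direct and interchange potentials}\label{sec2a}

Let $S_H=0,1$ be the total heavy quark spin. The diquark spin $j_1=1$
and the antiquark spin $j_2=1/2$ couple to $j=1/2$ or $3/2$. In
$\Sigma_c^{(*)}\bar D^{(*)}$ the spins of $c$ and $\bar c$ can be
rotated separately, so the potential does not depend on $S_H$. In
$\Sigma_c^{(*)}D^{(*)}$ both heavy quarks belong to the same field, and
only their common rotation is a symmetry. The potential then conserves
$S_H$ but may depend on it. For each isospin its general form is
\begin{equation}\label{general}
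V_{S_H,j}=U_j-(-1)^{S_H}E_j .
\end{equation}
We call $U_j$ the direct potential and $E_j$ the interchange potential.
In the contact limit there are thus eight LECs. The four of
Ref.~\cite{CWZ} correspond to the $U_j$.

The $E_j$ describe processes in which the heavy quark of the baryon
ends up in the meson. An example is $\Sigma_c\to DN$ followed by
$ND\to\Sigma_c$. Only light quarks are transferred, so there is no
suppression by $1/m_c$. With spin-averaged masses, the inverse range of
this force is
\begin{equation}
\sqrt{m_N^2-(M_{\Sigma_c}-M_D)^2}\simeq0.78~\text{GeV},
\end{equation}
the same as for $\rho$ and $\omega$ exchange. In Born--Oppenheimer
language~\cite{BOEFT}, $E_j$ reflects the splitting of the gerade and
ungerade potentials. Quark models with antisymmetrized wave functions
contain it implicitly.

For each channel $\alpha$ define
\begin{equation}
t_\alpha=1-2\ev{\bm j_1\cdot\bm j_2}_\alpha ,
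\end{equation}
which is three times the probability of $j=1/2$. The Hamiltonian of the
channel is
\begin{align}
H_\alpha&=\nu_\alpha K+U(t_\alpha)+E_\alpha,\label{Halpha}\\
U(t)&=\frac t3\,U_{1/2}+\Big(1-\frac t3\Big)U_{3/2}.\label{affine}
\end{align}
Table~\ref{tab1} lists $t_\alpha$ and $E_\alpha$, which follow from
Appendix~\ref{app1}.

\begin{table}[t]
\caption{Thresholds (MeV), inverse reduced masses (GeV$^{-1}$), spin
parameters and interchange potentials. The subscript of a channel is
its total angular momentum $J$.}\label{tab1}
\renewcommand\arraystretch{1.4}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\alpha$&Threshold&$\nu_\alpha$&$t_\alpha$&$E_\alpha$\\ \hline
$[\Sigma_cD]_{1/2}$&4320.7&0.9431&$1$&$-\frac16E_{1/2}+\frac23E_{3/2}$\\
$[\Sigma_c^*D]_{3/2}$&4385.4&0.9327&$1$&$\frac13E_{1/2}+\frac16E_{3/2}$\\
$[\Sigma_cD^*]_{1/2}$&4462.0&0.9055&$\frac73$&$\frac{11}{18}E_{1/2}+\frac29E_{3/2}$\\
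$[\Sigma_cD^*]_{3/2}$&4462.0&0.9055&$\frac13$&$\frac19E_{1/2}+\frac29E_{3/2}$\\
$[\Sigma_c^*D^*]_{1/2}$&4526.7&0.8950&$\frac83$&$-\frac49E_{1/2}+\frac19E_{3/2}$\\
$[\Sigma_c^*D^*]_{3/2}$&4526.7&0.8950&$\frac53$&$\frac59E_{1/2}-\frac7{18}E_{3/2}$\\
$[\Sigma_c^*D^*]_{5/2}$&4526.7&0.8950&$0$&$E_{3/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Quark-level potentials}

Our first dynamical assumption is \emph{additivity}. The direct
potential is a sum over pairs of $u,d$ quarks or antiquarks, one from
each hadron, while $s$ and $c$ quarks are spectators. A pair with
isospin $I$ and spin $S$ contributes an operator acting on the relative
coordinate of the hadrons. We denote it by $V_{IS}$ for $qq$ and by
$\bar V_{IS}$ for $q\bar q$. We impose no flavor ansatz on these eight
operators. Their spin averages are
\begin{equation}
C_I=\tfrac14(V_{I0}+3V_{I1}),\qquad
\bar C_I=\tfrac14(\bar V_{I0}+3\bar V_{I1}).
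\end{equation}

In $D\bar D^*$ the light spin is $1$ for $J^{PC}=1^{++}$, and is $0$ or
$1$ with equal weights for $1^{+-}$~\cite{Hidalgo}. The potentials in
the channels of the $X(3872)$, its isovector partner $W_{c1}$, and the
$Z_c(3900)$ are therefore
\begin{equation}
V_X=\bar V_{01},\quad V_W=\bar V_{11},\quad
V_Z=\tfrac12(\bar V_{10}+\bar V_{11}).
\end{equation}
In particular, $\bar C_1=(V_Z+V_W)/2$.

In $\Sigma_c^{(*)}D^{(*)}$ each quark carries half of the diquark spin.
A given pair is thus a spin singlet with probability
$\frac14-\frac12\ev{\bm j_1\cdot\bm j_2}=t/4$. In the same way, it is
an isospin singlet with probability $3/4$ for total isospin $1/2$, and
never for total isospin $3/2$.

One-pion exchange needs separate care. Its $S$-wave $q\bar q$ potential
is
\begin{equation}
\frac{g^2}{12f_\pi^2}\,(\bm\tau_1\cdot\bm\tau_2)
(\bm\sigma_1\cdot\bm\sigma_2)
\Big(1-\frac{m_\pi^2}{\bm q^2+m_\pi^2}\Big),
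\end{equation}
where $\bm\tau_1\cdot\bm\tau_2=-3$ for $I=0$. We absorb the constant
term in $\bar V_{IS}$. In $D\bar D^*$ scattering, $m_\pi^2$ is replaced
by $m_\pi^2-(M_{D^*}-M_D)^2$, which is an order of magnitude smaller
and which we set to zero. The Yukawa term then occurs only in the
pentaquarks.

Summing over the two pairs, we obtain for total isospin $1/2$
\begin{align}
U(t)={}&\tfrac32\big[t\,\bar C_0+(1-t)V_X\big]\nonumber\\
&+\tfrac14\big[t\,V_Z+(2-t)V_W\big]+(1-t)Y_\pi,\label{master}
\end{align}
where
\begin{equation}
Y_\pi=\alpha_\pi\frac{e^{-m_\pi r}}{r},\qquad
\alpha_\pi=\frac{g^2m_\pi^2}{12\pi f_\pi^2}=0.0206 .
\end{equation}
Here $|g|=0.59$, $f_\pi=92.4$ MeV and $m_\pi=138$ MeV. The same
counting gives
\begin{equation}\label{hidden}
U_{\Sigma_c\bar D}^{I=1/2}=\tfrac12(3C_0+C_1),\qquad
U_{\Xi_c\bar D^{(*)}}^{I=0}=C_0,
\end{equation}
since the light quark in $\Xi_c$ belongs to a spinless diquark. Note
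that $U(1)=\frac12(3\bar C_0+\bar C_1)$.

A Yukawa potential $Y$ may be regularized as $f(p)Yf(p)$, with $f$ real
and $|f|\le1$, or by smearing with a nonnegative function of integral
at most one. This covers sharp and smooth cutoffs on the external
momenta, as well as Gaussian and monopole form factors. It does not
cover local regulators whose Fourier transform changes sign.

The operator $\bm p^2-\gamma e^{-mr}/r$ has no bound state for
$\gamma\le1.679\,m$~\cite{Rogers}. Therefore
\begin{equation}\label{pion}
0\le Y_\pi\le yK,\qquad
y=\frac{2\alpha_\pi}{1.679\,m_\pi}=0.178~\text{GeV}^{-1}.
\end{equation}
Both regularizations preserve Eq.~\eqref{pion}, because $fKf\le K$ and
$K$ is translation invariant.

\subsection{Sign of the $G$-odd central potential}

Our second assumption is \emph{saturation}: the $G$-odd part of the
spin-averaged potential is a sum of $t$-channel exchanges, with no
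additional contact term. The exchanged states may have any masses, spins
and couplings, and may form a continuum. The $G$-even part, which
includes two-pion exchange, is not restricted.

Couplings linear in a quark spin drop out of the spin average. A
spin-independent coupling of a field of spin $\ell$ to a static source
of velocity $v$ has the form
\begin{equation}
h\,v^{\mu_1}\cdots v^{\mu_\ell}\Phi_{\mu_1\cdots\mu_\ell},
\end{equation}
with real $h$ and an extra $\tau^a$ for an isovector field. At
$v\cdot q=0$, the polarization sum contracted with the velocities
equals $(-1)^\ell c_\ell$, where
$c_\ell=2^\ell(\ell!)^2/(2\ell)!>0$. The $qq$ potential is thus
\begin{equation}
-(-1)^\ell c_\ell h^2\frac{e^{-mr}}{4\pi r}
\end{equation}
for an isoscalar field, times $\bm\tau_1\cdot\bm\tau_2$ for an
isovector one.

Crossing sends $v\to-v$, so the field has $C=(-1)^\ell$. The $G$-odd
exchanges are hence the isoscalars of odd spin, such as $\omega$, and
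the isovectors of even spin, such as $a_0$. Their sum is
$A_0-A_1\bm\tau_1\cdot\bm\tau_2$ with $A_0,A_1\ge0$, and it changes
sign between $qq$ and $q\bar q$. Consequently
\begin{equation}\label{diff}
C_0-\bar C_0=2A_0+6A_1,\quad C_1-\bar C_1=2A_0-2A_1 .
\end{equation}
Using Eq.~\eqref{hidden}, we arrive at
\begin{align}
\bar C_0&\le C_0,\label{pos1}\\
U(1)&=U_{\Sigma_c\bar D}^{I=1/2}-4A_0-8A_1
\le U_{\Sigma_c\bar D}^{I=1/2}.\label{pos2}
\end{align}

\section{Results and discussions}\label{sec3}

\subsection{Inputs from the hidden-charm spectrum}

We use four inputs.

(a) The $P_c(4312)$ is a $\Sigma_c\bar D$ bound state with $I=1/2$. Its
mass of $4311.9\pm0.7^{+6.8}_{-0.6}$ MeV~\cite{LHCb19} gives the
central binding energy $B_c=8.8$ MeV.

(b) The $X(3872)$ is the ground state of the neutral $1^{++}$
$D\bar D^*$ system. It lies below the $D^0\bar D^{*0}$ threshold by
$b$, with $0<b\le0.25$ MeV. The fit of Ref.~\cite{Ji} gives
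$b=0.16^{+0.07}_{-0.06}$ MeV.

(c) The isovector $D\bar D^*$ forces satisfy
\begin{equation}\label{isov}
10\,V_Z\le V_W\le0,\qquad \nu_XK+V_W\ge0 .
\end{equation}
In words, the $1^{++}$ force is not repulsive and does not bind, and
the $1^{+-}$ force is at least one tenth as attractive. This is an
assumption. It is motivated by the virtual state
$W_{c1}$~\cite{Zhang,Ji}, the near-threshold $Z_c(3900)$
pole~\cite{Albaladejo}, and lattice QCD~\cite{Sadl}. The first
condition will be used only in the two trial states $\chi$ and
$\psi_s$ defined below.

(d) The isoscalar $\Xi_c\bar D^*$ system has a bound state $\psi_s$
with binding energy $B_s\ge2$ MeV. Identifying it with the
$P_{cs}(4459)$ gives $B_s=18.8\pm2.9^{+1.1}_{-4.7}$ MeV from
LHCb~\cite{LHCb21} and $B_s=5.9\pm4.8$ MeV from Belle~\cite{Belle}.
This is the least secure input. Each signal has a significance of about
$3\sigma$, other assignments exist~\cite{Garcia}, and the
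$P_{cs}(4338)$ suggests weak binding. We therefore keep $B_s$ explicit.

These inputs are compatible with our assumptions. For contact potentials
they can be met by choosing $C_0$, $C_1$, $V_X$, $V_W$ and $V_Z$.
Equation~\eqref{diff} then gives $A_0,A_1\ge0$ for any sufficiently
attractive $\bar V_{00}$.

We need two consequences of (b) and (c). Both take account of the gap
$2\delta=8.23$ MeV between the charged and neutral $D\bar D^*$
thresholds. Let $\phi_0$ and $\phi_1$ be the isospin components of a
wave function, so that its charged component is
$(\phi_0-\phi_1)/\sqrt2$. With a common reduced mass, input (b) states
that
\begin{align}
&\ev{\phi_0|\nu_XK+V_X|\phi_0}+\ev{\phi_1|\nu_XK+V_W|\phi_1}\nonumber\\
&\quad+\delta\|\phi_0-\phi_1\|^2
\ge-b\,(\|\phi_0\|^2+\|\phi_1\|^2),\label{Xform}
\end{align}
with equality for the $X(3872)$.

First, set $\phi_1=s\phi_0$ with real $s$ and arbitrary $\phi_0$. This
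limits how attractive the spin-triplet forces can be:
\begin{equation}\label{Xlower}
-(V_X+s^2V_W)\le(1+s^2)(\nu_XK+b)+(1-s)^2\delta .
\end{equation}

Second, evaluate Eq.~\eqref{Xform} on the $X(3872)$. The second and
third terms on the left are nonnegative, the former by
Eq.~\eqref{isov}. Hence $\phi_0\ne0$, and $\chi=\phi_0/\|\phi_0\|$
obeys
\begin{equation}\label{Xupper}
\ev{V_X}_\chi\le-\nu_X\ev K_\chi-b .
\end{equation}

\subsection{Binding energies of the $I=1/2$ systems}\label{sec3b}

In this subsection we set $E_j=0$, as in Refs.~\cite{CWZ,WCMZ}. We use
three trial states.

\subsubsection{Four states from the $P_c(4312)$}

Let $\psi_c$ be the normalized $P_c(4312)$ wave function, and define
\begin{equation}
e(t)=\ev{\psi_c|\nu_{\Sigma_cD}K+U(t)|\psi_c}.
\end{equation}
Equation~\eqref{pos2} gives $e(1)\le-B_c$. By Eq.~\eqref{affine},
$e(t)$ is linear in $t$. Thus $e(t)\le-B_c$ either for all $t\le1$ or
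for all $t\ge1$. Every channel has $\nu_\alpha\le\nu_{\Sigma_cD}$, so
$\ev{\psi_c|H_\alpha|\psi_c}\le e(t_\alpha)$. We conclude that
\begin{equation}\label{res1}
B_{[\Sigma_cD]_{1/2}}\ge B_c,\qquad B_{[\Sigma_c^*D]_{3/2}}\ge B_c,
\end{equation}
and that the same bound holds for all members of at least one of the
sets
\begin{align}
&\{[\Sigma_cD^*]_{3/2},\,[\Sigma_c^*D^*]_{5/2}\},\nonumber\\
&\{[\Sigma_cD^*]_{1/2},\,[\Sigma_c^*D^*]_{1/2},\,
[\Sigma_c^*D^*]_{3/2}\}.\label{sets}
\end{align}
There is therefore a state at least $B_c$ below each of the four
thresholds, whatever the spin-spin force is.

This conclusion uses only input (a). It does not even need full
additivity, since Eq.~\eqref{pos2} holds whenever each $G$-odd exchange
couples with the same sign to $\Sigma_c$ and $\bar D$. Any $G$-even
force that respects heavy quark spin symmetry is then covered.

\subsubsection{The channels with $t<1$}

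We take $\chi$ as the trial state. The isovector terms in
Eq.~\eqref{master} are nonpositive by Eq.~\eqref{isov}. For $t=0$,
Eqs.~\eqref{pion} and~\eqref{Xupper} give
\begin{align}
\ev{H_{[\Sigma_c^*D^*]_{5/2}}}_\chi
&\le\big(\nu_\alpha+y-\tfrac32\nu_X\big)\ev K_\chi-\tfrac32b\nonumber\\
&\le-0.47~\text{GeV}^{-1}\ev K_\chi-\tfrac32b<0.\label{res52}
\end{align}

For $t=1/3$ the term $\frac12\bar C_0$ also appears. For this channel
we assume that the spin-averaged isoscalar $q\bar q$ force is not
repulsive in the state $\chi$,
\begin{equation}\label{C0neg}
\ev{\bar C_0}_\chi\le0 .
\end{equation}
This is automatic if the $G$-even central potential is also saturated
by exchanges. Indeed, the $G$-even fields are the isoscalars of even
spin and the isovectors of odd spin. They add
$-A_0'+A_1'\bm\tau_1\cdot\bm\tau_2$ with $A_0',A_1'\ge0$, so that
$\bar C_0=-(A_0+A_0')-3(A_1+A_1')\le0$. With Eq.~\eqref{C0neg},
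\begin{align}
\ev{H_{[\Sigma_cD^*]_{3/2}}}_\chi
&\le\big(\nu_\alpha+\tfrac23y-\nu_X\big)\ev K_\chi-b\nonumber\\
&\le-0.009~\text{GeV}^{-1}\ev K_\chi-b<0.\label{res32}
\end{align}
Both channels are bound.

\subsubsection{The channels with $t>1$}

Now $V_X$ enters Eq.~\eqref{master} with a negative weight, so the
force that binds the $X(3872)$ acts as a repulsion. The small binding
energy of the $X(3872)$ limits this repulsion through
Eq.~\eqref{Xlower}. To use this, we rewrite Eq.~\eqref{master} as
\begin{align}
U(t)={}&\tfrac32t\,\bar C_0-\tfrac32(t-1)(V_X+s^2V_W)\nonumber\\
&+\big(\tfrac t4V_Z+\lambda V_W\big)-(t-1)Y_\pi,\label{split}\\
\lambda={}&\tfrac14(2-t)+\tfrac32(t-1)s^2,
\end{align}
and take the expectation value in $\psi_s$.

For the first term, Eqs.~\eqref{hidden} and~\eqref{pos1} give
\begin{equation}
\ev{\bar C_0}\le\ev{C_0}=-\nu_s\ev K-B_s .
\end{equation}
The second term is bounded by Eq.~\eqref{Xlower}. The third is at most
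$(t/40+\lambda)\ev{V_W}$ by Eq.~\eqref{isov}, and so is nonpositive if
$\lambda\ge-t/40$. The fourth is nonpositive. Adding the kinetic
energy, we find
\begin{equation}\label{main}
\ev{\nu K+U(t)}\le-\kappa\ev K-\tfrac32tB_s+\Delta,
\end{equation}
where
\begin{align}
\kappa&=\tfrac32t\,\nu_s-\tfrac32(t-1)(1+s^2)\nu_X-\nu,\\
\Delta&=\tfrac32(t-1)\big[(1+s^2)b+(1-s)^2\delta\big].
\end{align}

The only unknown quantity on the right of Eq.~\eqref{main} is
$\ev K>0$. It can be dropped whenever $\kappa\ge0$.
Table~\ref{tab2} gives values of $s$ for which both $\kappa>0$ and
$\lambda>-t/40$. They yield
\begin{align}
B_{[\Sigma_c^*D^*]_{3/2}}&\ge\tfrac52B_s-1.2~\text{MeV},\nonumber\\
B_{[\Sigma_cD^*]_{1/2}}&\ge\tfrac72B_s-4.6~\text{MeV},\nonumber\\
B_{[\Sigma_c^*D^*]_{1/2}}&\ge4B_s-6.9~\text{MeV}.\label{res3}
\end{align}
All three bounds are positive for $B_s\ge2$ MeV. The same argument at
$t=1$ gives $B\ge\frac32B_s$ for $\Sigma_cD$ and $\Sigma_c^*D$,
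independently of input (a).

\begin{table}[t]
\caption{Constants in Eq.~\eqref{main} for $b=0.25$ MeV and
$\delta=4.12$ MeV. We round $\kappa$ down and $\Delta$ up. The row
$t=2$ is used in Sec.~\ref{sec3c}.}\label{tab2}
\renewcommand\arraystretch{1.25}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$t$&$\nu$ (GeV$^{-1}$)&$s$&$\lambda$&$\kappa$ (GeV$^{-1}$)&$\Delta$ (MeV)\\ \hline
$1$&0.9431&0&0.250&0.411&0\\
$5/3$&0.8950&0.55&0.386&0.016&1.2\\
$2$&0.8950&0.40&0.240&0.015&2.7\\
$7/3$&0.9055&0.30&0.097&0.001&4.6\\
$8/3$&0.8950&$2/9$&$-0.043$&0.005&6.9
\end{tabular}
\end{ruledtabular}
\end{table}

Equations~\eqref{res1}, \eqref{res52}, \eqref{res32} and~\eqref{res3}
establish our main result. \emph{Suppose that the potentials are
additive, that their central parts are saturated by exchanges, and that
$E_j=0$. Then inputs (a)--(d) imply that all seven $I=1/2$ channels are
bound, with the bounds of Table~\ref{tab3}.} Saturation of the $G$-even
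part is used only for $[\Sigma_cD^*]_{3/2}$, where
Eq.~\eqref{C0neg} suffices.

\begin{table*}[t]
\caption{Bounds for the $I=1/2$ states, in MeV, compared with earlier
binding energies. Numerical entries use the central value $B_c=8.8$
MeV. The ranges from Ref.~\cite{CWZ} span its three sets of LECs. A
dash means that no bound state was found.}\label{tab3}
\renewcommand\arraystretch{1.35}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Channel&Lower bound on $B$&At $B_s=2$&At $B_s=5.9$&
Maximal mass at $B_s=5.9$&Ref.~\cite{CWZ}&Ref.~\cite{WCMZ}\\ \hline
$[\Sigma_cD]_{1/2}$&$\max(B_c,\frac32B_s)$&8.8&8.8&4311.9&15.4--31.3&--\\
$[\Sigma_c^*D]_{3/2}$&$\max(B_c,\frac32B_s)$&8.8&8.8&4376.6&25.0--42.9&--\\
$[\Sigma_cD^*]_{1/2}$&$\frac72B_s-4.6$&2.4&16.0&4446.0&29.1--31.8&--\\
$[\Sigma_cD^*]_{3/2}$&$b$&$>0$&$>0$&4462.0&8.0--31.7&2.2--5.0\\
$[\Sigma_c^*D^*]_{1/2}$&$4B_s-6.9$&1.1&16.7&4510.0&26.4--32.8&--\\
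$[\Sigma_c^*D^*]_{3/2}$&$\frac52B_s-1.2$&3.8&13.5&4513.2&18.2--25.4&--\\
$[\Sigma_c^*D^*]_{5/2}$&$\frac32b$&$>0$&$>0$&4526.7&3.5--29.7&13.2--13.7
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Effect of the interchange potentials}\label{sec3c}

The hidden-charm data do not determine the $E_j$. Two statements can
nevertheless be made.

First, Table~\ref{tab1} gives
\begin{align}
E_{[\Sigma_cD^*]_{3/2}}
&=\tfrac29E_{[\Sigma_cD]_{1/2}}+\tfrac49E_{[\Sigma_c^*D]_{3/2}},
\nonumber\\
E_{[\Sigma_c^*D^*]_{5/2}}
&=\tfrac43E_{[\Sigma_cD]_{1/2}}+\tfrac23E_{[\Sigma_c^*D]_{3/2}}.
\end{align}
All coefficients are positive. If the interchange force is not
repulsive in $\Sigma_cD$ and $\Sigma_c^*D$, the bounds on all four
channels with $t\le1$ remain valid.

Second, both $E_j$ cancel in a weighted mean of the three
$\Sigma_c^*D^*$ Hamiltonians:
\begin{equation}
\tfrac12H_{J=1/2}+\tfrac25H_{J=3/2}+\tfrac1{10}H_{J=5/2}
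=\nu_{\Sigma_c^*D^*}K+U(2).
\end{equation}
In the state $\psi_s$, at least one of the three expectation values is
no larger than this mean. The row $t=2$ of Table~\ref{tab2} then gives
\begin{equation}\label{res4}
\max_JB_{[\Sigma_c^*D^*]_J}\ge3B_s-2.7~\text{MeV}\ge3.3~\text{MeV}
\end{equation}
for interchange potentials of any sign, strength and shape.

\subsection{An $I=3/2$ state}

For total isospin $3/2$ both light pairs are isovectors. Neglecting
interchange, the $J=5/2$ Hamiltonian is
\begin{equation}
H=\nu K+2V_W-\tfrac12Y_\pi\le\nu K+2V_W,
\end{equation}
with $\nu=\nu_{\Sigma_c^*D^*}$. Relative to the kinetic energy, the
$W_{c1}$ potential is enhanced by the factor $\rho=2\nu_X/\nu=2.31$.

Suppose that $V_W$ acts only within $r\le R$. Let the zero-energy
radial solution of $\nu_XK+V_W$ be $u\propto r+a$ for $r\ge R$, with
$a>0$ as for a shallow virtual state. Put $N=\int_0^Ru'^2dr$. The
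Schwarz inequality gives $N\ge u(R)^2/R$, and integration by parts
gives
\begin{equation}
\ev{u|V_W|u}=\frac{\nu_X}2\Big[\frac{u(R)^2}{R+a}-N\Big].
\end{equation}
Take the trial function equal to $u$ for $r\le R$ and to
$u(R)e^{-\epsilon(r-R)}$ outside. As $\epsilon\to0$, its unnormalized
expectation value of $\nu K+2V_W$ tends to
\begin{equation}
\frac\nu2\Big[\frac{\rho\,u(R)^2}{R+a}-(\rho-1)N\Big]
\le\frac{\nu\,u(R)^2}2\Big[\frac\rho{R+a}-\frac{\rho-1}R\Big].
\end{equation}
This is negative for $a>R/(\rho-1)$. A bound state with
$I(J^P)=3/2(5/2^-)$ therefore exists if
\begin{equation}\label{res5}
a\ge0.77R .
\end{equation}
Reference~\cite{Zhang} places the charged $W_{c1}$ roughly $8$ MeV
below threshold, with a large uncertainty. The corresponding zero-range
estimate is $a\approx1.6$ fm, which meets Eq.~\eqref{res5} for
$R\le2$ fm. This channel is unbound in both Ref.~\cite{CWZ} and
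Ref.~\cite{WCMZ}.

\subsection{Comparison with earlier spectra and limitations}

All three spectra of Ref.~\cite{CWZ} obey the numerical bounds of
Table~\ref{tab3}. The seven states are thus obtained without the
$N\bar N$ input and the flavor factor $1-3\bm\tau_1\cdot\bm\tau_2$ used
there. That factor imposes $V_W=-V_X/5$ on the contact terms, which
explains the repulsion found for $I=3/2$.

Five entries of Ref.~\cite{WCMZ} violate our bounds, and the cause can
be located. That work has $C_0=-\frac52c_s$ and
$\bar C_0=-\frac52\tilde c_s$, so Eq.~\eqref{pos1} requires
$\tilde c_s\ge c_s$. Its fitted ranges give instead
$\tilde c_s<54.7$ GeV$^{-2}$ and $c_s=146.4\pm10.8$ GeV$^{-2}$. The
small $\tilde c_s$ comes from the flavor ansatz
$\bar V_{1S}=-\frac35\bar V_{0S}$, under which attraction in both the
$X(3872)$ and $Z_c(3900)$ channels requires a strongly repulsive
$\bar V_{00}$. The resulting $G$-odd central force has a sign that no
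sum of exchanges coupled to the light quarks can produce. It would have
to come from a different short-range mechanism.

Our own assumptions are approximations. Any further term in $H_\alpha$,
such as $E_\alpha$ or a nonadditive force, reduces the corresponding
bound by its expectation value in the trial state. For example,
additivity implies the baryon axial coupling $g_1=\frac43|g|=0.79$,
whereas Ref.~\cite{CWZ} uses $0.98$. Using the latter in $Y_\pi$ raises
$y$ to $0.222$ GeV$^{-1}$. Only Eq.~\eqref{res32} then loses its sign,
which is restored if
$\ev{\bar C_0}_\chi\le0.04\ev{V_X}_\chi$.

Coupling a $P_{cc}$ channel to its $D$ waves or to higher thresholds
enlarges the trial space, so it cannot invalidate a bound. Open
channels such as $\Lambda_cD^{(*)}$ and $\Xi_{cc}^{(*)}\pi$ produce
widths and mass shifts that we do not control. Neither do we control
couplings of the input states to other channels. Finally, isospin
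breaking reduces the $\Sigma_c^{(*)}D$ binding energies by about $2$
MeV in the model of Ref.~\cite{FYChen}, which matters for the weakest
bounds.

\section{Summary}\label{sec4}

We have bounded the $\Sigma_c^{(*)}D^{(*)}$ spectrum directly in terms
of the hidden-charm spectrum, for additive light-quark forces whose
central part is saturated by exchanges. When charm quark interchange is
neglected, the $P_c(4312)$ alone implies four $I=1/2$ states. The
$X(3872)$, attractive isovector $D\bar D^*$ forces and a
$\Xi_c\bar D^*$ state bound by $2$ MeV or more complete the multiplet
of seven. A large $W_{c1}$ scattering length adds an $I=3/2$ state with
$J=5/2$.

Heavy quark spin symmetry allows four more leading order operators than
were used before. At least one $\Sigma_c^*D^*$ state is bound whatever
their size. We have not shown that all seven survive a large
interchange force.

The most direct test is the lowest state. It should be no heavier than
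the $P_c(4312)$, and it can decay to $\Lambda_cD$ and $\Xi_{cc}\pi$ in
an $S$ wave.

\appendix

\section{Spin recoupling}\label{app1}

Let $S_B$ and $S_M$ be the baryon and meson spins. The probability of
finding $(S_H,j)$ in a channel is
\begin{align}
p_{S_H,j}={}&(2S_B+1)(2S_M+1)(2S_H+1)(2j+1)\nonumber\\
&\times\begin{Bmatrix}
\frac12&1&S_B\\[2pt] \frac12&\frac12&S_M\\[2pt] S_H&j&J
\end{Bmatrix}^2 .
\end{align}
The values are the same as for hidden charm~\cite{Xiao,Du} and are
listed in Table~\ref{tab4}. Averaging Eq.~\eqref{general} with these
weights gives Eq.~\eqref{Halpha}, with
\begin{equation}
t_\alpha=3(p_{0,1/2}+p_{1,1/2}),\quad
E_\alpha=\sum_j(p_{1,j}-p_{0,j})E_j .
\end{equation}

\begin{table}[h]
\caption{The probabilities $p_{S_H,j}$.}\label{tab4}
\renewcommand\arraystretch{1.25}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&$p_{0,1/2}$&$p_{1,1/2}$&$p_{0,3/2}$&$p_{1,3/2}$\\ \hline
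$[\Sigma_cD]_{1/2}$&1/4&1/12&0&2/3\\
$[\Sigma_c^*D]_{3/2}$&0&1/3&1/4&5/12\\
$[\Sigma_cD^*]_{1/2}$&1/12&25/36&0&2/9\\
$[\Sigma_cD^*]_{3/2}$&0&1/9&1/3&5/9\\
$[\Sigma_c^*D^*]_{1/2}$&2/3&2/9&0&1/9\\
$[\Sigma_c^*D^*]_{3/2}$&0&5/9&5/12&1/36\\
$[\Sigma_c^*D^*]_{5/2}$&0&0&0&1
\end{tabular}
\end{ruledtabular}
\end{table}

\section{The charmed-bottom and doubly bottom systems}\label{app2}

We take the potentials to be independent of the heavy flavor. Replacing
$c$ by $b$ in either hadron then only lowers $\nu$. Let $B_{QQ'}$ be
the binding energy in a given spin channel, with $Q$ in the baryon and
$Q'$ in the meson. Using the ground state of the lighter system as a
trial state for the heavier one gives, for $E_j=0$,
\begin{equation}
B_{cc}<B_{cb}<B_{bb},\qquad B_{cc}<B_{bc}<B_{bb}.
\end{equation}
This standard argument accounts for the trend found numerically in
Ref.~\cite{CWZ}, and extends Table~\ref{tab3} to all 21 partners.

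In the charmed-bottom sector no condition on $E_j$ is needed.
Interchange converts $\Sigma_c^{(*)}\bar B^{(*)}$ into
$\Sigma_b^{(*)}D^{(*)}$, so it has no diagonal matrix element. The
fourteen single-channel Hamiltonians are exactly $\nu K+U(t)$, and
Sec.~\ref{sec3b} applies to them as it stands.

The off-diagonal element is important for $\Sigma_b^*D^*$ and
$\Sigma_c^*\bar B^*$, whose thresholds lie at $7841$ and $7843$ MeV.
For $J=5/2$, let $\bar M$ and $\bar\nu$ be the mean threshold and mean
inverse reduced mass. The two-channel trial states
$(\phi,\pm\phi)/\sqrt2$ show that the lowest $S$-wave level obeys
\begin{equation}
M\le\bar M+\ev{\bar\nu K+U(0)}_\phi-\big|\ev{E_{3/2}}_\phi\big|
\end{equation}
for every normalized $\phi$. An interchange force of either sign thus
strengthens the bound. It also mixes the two states, which
Ref.~\cite{CWZ} treats as separate.

\end{document}
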